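# A short proof of Nendel's characterization of convex Q-operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nendel characterized the generators of finite-state Markov chains under convex expectations and identified their transition semigroups as semigroup envelopes. We prove the full theorem from two short lemmas, a bound on subgradients and a comparison principle for possibly discontinuous functions. The main observation is that every orbit of a dominating semigroup is a supersolution. The proof therefore needs no Nisio construction and no truncation of unbounded rates or penalties. It also needs no extension theorem for nonlinear expectations.

## 1. The theorem

Let $I=\{1,\dots,d\}$. We identify $\mathbb R^d$ with the functions on $I$, and real numbers with constant vectors. The norm is the maximum norm. Inequalities, suprema, limits and convexity are understood coordinatewise. The following definitions are those of [N1].

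A **Q-matrix** has nonnegative off-diagonal entries and zero row sums. A map $Q:\mathbb R^d\to\mathbb R^d$, with coordinates $Q_i$, is a **Q-operator** if it vanishes on constants and
$$Q_i(\lambda e_i)\le0,\qquad Q_i(-\lambda e_j)\le 0\qquad(\lambda>0,\ j\ne i).$$
It satisfies the **positive maximum principle** if $Q_i(x)\le0$ whenever $x_i=\max_jx_j$.

A **semigroup** is a family of maps $R(t):\mathbb R^d\to\mathbb R^d$, $t\geq 0$, with $R(0)=\mathrm{id}$ and $R(s+t)=R(s)R(t)$. It is **convex Markovian** if each $R(t)$ is convex, monotone and preserves constants. It is **uniformly continuous** if $R(h)\to\mathrm{id}$ uniformly on compact sets as $h\downarrow0$. A family $R$ has **generator** $Q$ if $(R(h)x-x)/h\to Qx$ as $h\downarrow 0$ for every $x$.

A **convex Markov chain** consists of a measurable space $(\Omega,\mathcal F)$, measurable maps $X_t:\Omega\to I$ for $t\ge0$, and functionals $\mathcal E=(\mathcal E_1,\dots,\mathcal E_d)$ on the bounded measurable functions, subject to two requirements.

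- Each $\mathcal E_i$ has the form $\mathcal E_i(Z)=\sup_{\mathbb P}(\mathbb E_{\mathbb P}Z-\alpha_{\mathbb P})$. Here $\mathbb P$ ranges over a set of countably additive probability measures, $\alpha_{\mathbb P}\in[0,\infty)$ and $\inf\alpha_{\mathbb P}=0$. The set and the penalties may depend on $i$.
- The **transition operators** $R(t)x:=\mathcal E(x(X_t))$ satisfy $R(0)=\mathrm{id}$ and
$$\mathcal E\big(g(Y,X_{s+t})\big)=\mathcal E\big([R(t)g(Y,\cdot)](X_s)\big)\tag{M}$$
for all $s,t\ge0$, all $Y=(X_{t_1},\dots,X_{t_n})$ with $0\le t_1<\dots<t_n\le s$, and all $g:I^{n+1}\to\mathbb R$.

Given a set $\mathcal P$ of Q-matrices and vectors $f=(f_q)_{q\in\mathcal P}$, let
$$S_q(t)x=e^{tq}x+\int_0^te^{sq}f_q\,ds,$$
the solution of $u'=qu+f_q$, $u(0)=x$. A semigroup $T$ is **dominating** if $T(t)x\ge S_q(t)x$ for all $t,x,q$. The **semigroup envelope** of $(\mathcal P,f)$ is the smallest dominating semigroup. Dominating semigroups are not assumed to be monotone, continuous or measurable.

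**Theorem** (Nendel [N1, Theorem 1.5]). *For a map $Q:\mathbb R^d\to\mathbb R^d$, the following are equivalent.*

*(i) $Q$ is a convex Q-operator.*

*(ii) $Q$ is convex, vanishes on constants and satisfies the positive maximum principle.*

*(iii) There are a set $\mathcal P$ of Q-matrices and vectors $f_q\le0$, with $f_{q_0}=0$ for some $q_0\in\mathcal P$, such that $Qx=\sup_{q\in\mathcal P}(qx+f_q)$ for all $x$.*

*(iv) $Q$ is the generator of a uniformly continuous convex Markovian semigroup.*

*(v) $Q$ is the generator of the transition operators of a convex Markov chain.*

*In this case:*

*(a) For each $x$, the problem $u'=Qu$, $u(0)=x$ has a unique solution $u\in C^1([0,\infty);\mathbb R^d)$. Write $S(t)x:=u(t)$.*

*(b) Every semigroup as in (iv) equals $S$, and every chain as in (v) satisfies $\mathcal E(x(X_t))=S(t)x$.*

*(c) $S$ is the semigroup envelope of every pair $(\mathcal P,f)$ as in (iii).*

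## 2. Previous work and what is new

**The known proof.** To my knowledge, the simplest existing proof of the whole theorem is the one in [N1]. Following Nisio [Ni], it defines the semigroup as a supremum over time partitions and proves a dynamic programming principle. For bounded $f$, it computes the generator using an integral estimate against a second Nisio semigroup. It reaches unbounded $f$ through two truncation schemes, Dini's lemma and Gronwall's lemma. This part comprises four lemmas, three propositions and five corollaries. The chain comes from the nonlinear Kolmogorov theorem of Denk, Kupper and Nendel [DKN1].

**Other results cover parts of the theorem.**

- For sublinear $Q$, the semigroup can be built from the ODE or as an operator exponential [Š, KDS, E2].
- Guéant and Manziuk [GM] obtain global solutions of Hamilton–Jacobi equations on finite graphs from a comparison principle for $C^1$ functions.
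- Convex quasi-monotone vector fields have convex flows; see [KMS].
- Denk, Kupper and Nendel [DKN2] show that convex $C_0$-semigroups on $L^p$-like spaces are determined by densely defined generators. Their treatment of envelopes again follows Nisio.
- More general path-space constructions appear in [N2, E1, CK].

**What is new** is the following complete proof, and especially its treatment of (c). We show directly that the orbit of an arbitrary dominating semigroup, however irregular, is a supersolution of $u'=Qu$. One comparison lemma then gives global existence, monotonicity, convexity, uniqueness of the semigroup and both halves of the envelope property. No approximating semigroup is constructed, and bounded and unbounded pairs $(\mathcal P,f)$ are treated at once. Nisio's formula, the starting point of [N1], becomes a corollary (Section 5).

The underlying techniques are classical. Lemma 2 is a Müller–Kamke comparison argument (see [W]), with a one-sided continuity condition as in Zygmund's monotonicity criterion. Deriving a supersolution property from a dynamic programming inequality is familiar from control theory [FS]. Step 3 uses Peng's backward recursion [P] and the idea from [DKN1] of extending the supporting linear functionals one at a time. For finite $I$, that extension repeats the argument of Step 1, and we prove it in full.

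**Facts used without proof.** We need only four textbook results.

1. *Hahn–Banach.* A real-valued convex function $\varphi$ on a real vector space has a **subgradient** at every point $y$, that is, a linear functional $\ell$ such that $\varphi-\ell$ is minimal at $y$.
2. *Picard–Lindelöf.* If $Q:\mathbb R^d\to\mathbb R^d$ is locally Lipschitz, in particular if it is convex, then $u'=Qu$, $u(0)=x$ has a unique maximal forward solution. If this solution is bounded, it exists on $[0,\infty)$.
3. *Kolmogorov.* Every consistent family of finite-dimensional distributions on $I^{[0,\infty)}$ comes from a probability measure on the product $\sigma$-algebra.
4. If $q$ is a Q-matrix and $h\ge0$, then $e^{hq}$ is a stochastic matrix.

## 3. Two lemmas

**Lemma 1.** *Let $\ell$ be a subgradient at $y$ of a convex function $\varphi:V\to\mathbb R$. Then*
$$\ell(z)\le\sup_{\lambda>0}\varphi(\lambda z)/\lambda\qquad(z\in V).\tag{1}$$
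*Suppose also that $V$ is a space of bounded functions containing the constants, and that $\varphi$ is monotone and preserves constants. Then $\ell$ is positive, $\ell(1)=1$, and $\varphi$ is 1-Lipschitz for the supremum norm.*

*Proof.* We have $\lambda\ell(z)\le\varphi(\lambda z)+\ell(y)-\varphi(y)$. Divide by $\lambda$ and let $\lambda\to\infty$ to get (1).

Under the extra assumptions, (1) gives $\ell(z)\le\sup z$. Taking $z\le0$ shows that $\ell$ is positive, and taking $z=\pm1$ shows that $\ell(1)=1$. Finally, $\varphi(y)-\varphi(x)\le\ell(y-x)\le\|y-x\|$ for all $x$, and a subgradient exists at every $y$. ∎

Let $0<b\le\infty$, and write $D^+$ and $D_+$ for the upper and lower right Dini derivatives. Call $u:[0,b)\to\mathbb R^d$ a **subsolution**, and $w:[0,b)\to\mathbb R^d$ a **supersolution**, if respectively
$$D^+u(t)\le Qu(t),\qquad u(t)\le\liminf_{s\uparrow t}u(s),$$
$$D_+w(t)\ge Qw(t),\qquad w(t)\ge\limsup_{s\uparrow t}w(s).$$
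The derivative conditions are required for $0\le t<b$, and the left-limit conditions for $0<t<b$. The latter hold automatically for left-continuous functions.

**Lemma 2.** *Assume (iii). If $u$ is a subsolution, $w$ is a supersolution and $u(0)\le w(0)$, then $u\le w$ on $[0,b)$.*

*Proof.* Suppose that $v=x-y$ has a maximal coordinate at $i$. Then $(qv)_i=\sum_{j\ne i}q_{ij}(v_j-v_i)\le0$ for every Q-matrix $q$. Hence $(qx+f_q)_i\le(qy+f_q)_i$ for $q\in\mathcal P$, and taking suprema gives
$$Q_i(x)\le Q_i(y).\tag{2}$$

Fix $\varepsilon>0$ and put $z(t)=u(t)-w(t)-\varepsilon t$. Suppose that $z(t)\le0$ fails for some $t$, and let $\tau$ be the infimum of such $t$. Then $z(\tau)\le0$, by hypothesis if $\tau=0$ and by the left-limit conditions otherwise. Moreover,
$$D^+z_i(\tau)\le Q_i(u(\tau))-Q_i(w(\tau))-\varepsilon<\infty\qquad(i\in I).$$

If $z_i(\tau)<0$, this finite bound keeps $z_i$ negative immediately to the right of $\tau$. If $z_i(\tau)=0$, then $u(\tau)-w(\tau)$ has a maximal coordinate at $i$. By (2), $D^+z_i(\tau)\le-\varepsilon$, so again $z_i$ is negative immediately to the right of $\tau$.

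Since $I$ is finite, $z\le0$ on some interval $[\tau,\tau+\delta)$. This contradicts the definition of $\tau$. Thus $z\le 0$ everywhere, and we let $\varepsilon\downarrow0$. ∎

## 4. Proof of the theorem

### Step 1: (i) ⇒ (iii)

For $y\in\mathbb R^d$, choose a matrix $q^y$ whose $i$-th row is a subgradient of $Q_i$ at $y$, for each $i$. By (1) with $z=\pm1$, its row sums vanish. By (1) with $z=-e_j$, its off-diagonal entries are nonnegative. So $q^y$ is a Q-matrix. Put
$$\mathcal P=\{q^y:y\in\mathbb R^d\},\qquad f_q=\inf_x\,(Qx-qx).$$
For $q=q^y$, the infimum is attained at $y$ in every coordinate. Thus $f_q$ is finite and $qx+f_q\le Qx$, with equality when $q=q^x$. Taking $x=0$ gives $f_q\le0=f_{q^0}$.

### Step 2: (iii) ⇒ (a) and (iv)

By (iii), $Q$ is convex and vanishes on constants, so constants solve $u'=Qu$. By Lemma 2, the maximal solution starting at $x$ stays between $\min_i x_i$ and $\max_i x_i$. It is therefore global, which proves (a).

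By uniqueness, the flow $S$ is a semigroup that preserves constants. Its generator is $Q$, and it is monotone by Lemma 2.

For $\lambda\in[0,1]$, the function $w(t)=\lambda S(t)x+(1-\lambda)S(t)y$ satisfies $w'\ge Qw$, because $Q$ is convex. Lemma 2 gives $S(t)w(0)\le w(t)$, so $S(t)$ is convex. Uniform continuity follows from
$$\|S(h)x-x\|\le h\max_{\|y\|\le\|x\|}\|Qy\|.$$

### Step 3: (iv) ⇒ (v)

Let $R$ be a semigroup as in (iv). Take $\Omega=I^{[0,\infty)}$, with coordinate maps $X_t$ and the product $\sigma$-algebra. Let $V$ be the vector space of functions
$$Z=g(X_{t_0},\dots,X_{t_n}),\qquad 0=t_0<\dots<t_n.$$
Given such a $Z$, remove the last variable by replacing $g$ with
$$(j_0,\dots,j_{n-1})\mapsto\big[R(t_n-t_{n-1})\,g(j_0,\dots,j_{n-1},\cdot)\big](j_{n-1}).\tag{3}$$
Repeat until a function of $j_0$ alone remains, and call it $\Phi(Z)\in\mathbb R^d$.

The result does not depend on the time grid. Since $Z$ and the grid determine $g$, and any two grids have a common refinement, it suffices to insert one extra time $r$.

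- If $r>t_n$, the extra step applies $R(r-t_n)$ to constants and changes nothing.
- If $t_{k-1}<r<t_k$, the only effect is to replace $R(t_k-t_{k-1})$ by $R(r-t_{k-1})R(t_k-r)$, which is the same map.

The operation (3) is convex and monotone in $g$ and preserves constants. Composition preserves these three properties jointly, so each $\Phi_i:V\to\mathbb R$ has them. Also, $\Phi(x(X_t))=R(t)x$.

The identity (M) holds with $\Phi$ in place of $\mathcal E$. For $t>0$, it is one application of (3) on the grid $\{0,t_1,\dots,t_n,s,s+t\}$. For $t=0$, both sides have the same argument.

It remains to extend each $\Phi_i$ to a functional of the required form. We argue as in Step 1. For $W\in V$, choose a subgradient $\ell$ of $\Phi_i$ at $W$. By Lemma 1, $\ell$ is positive and $\ell(1)=1$. Its values on indicators of cylinder sets therefore form a consistent family of distributions on the finite sets $I^{n+1}$. These indicators span $V$, so Kolmogorov's theorem gives a probability measure $\mathbb P^W$ whose expectation equals $\ell$ on $V$.

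For $\mathbb P\in\mathcal M_i:=\{\mathbb P^W:W\in V\}$, put
$$\alpha_{\mathbb P}=\sup_{Z\in V}\big(\mathbb E_{\mathbb P}Z-\Phi_i(Z)\big)\ge 0.$$
For $\mathbb P=\mathbb P^W$, this supremum is attained at $W$. So it is finite, and $\alpha_{\mathbb P^0}=0$. For bounded measurable $Z$, define
$$\mathcal E_i(Z)=\sup_{\mathbb P\in\mathcal M_i}\big(\mathbb E_{\mathbb P}Z-\alpha_{\mathbb P}\big).$$
If $Z\in V$, every term is at most $\Phi_i(Z)$, with equality for $\mathbb P=\mathbb P^Z$. Hence $\mathcal E=\Phi$ on $V$. Since (M) involves only functions in $V$, we have a convex Markov chain with transition operators $R(t)$.

### Step 4: (v) ⇒ (ii) ⇒ (i)

The transition operators $R(h)$ are convex, monotone and preserve constants, because each $\mathcal E_i$ does. So $Q=\lim_{h\downarrow0}(R(h)-\mathrm{id})/h$ is convex and vanishes on constants. If $x_i=\max_jx_j$, then $(R(h)x)_i\le x_i$, and hence $Q_i(x)\le0$. This proves (ii).

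Applying the positive maximum principle to $\lambda e_i$ and $-\lambda e_j$ gives (i). The five conditions are therefore equivalent, and we assume them from now on.

### Step 5: proof of (b)

Let $R$ be any convex Markovian semigroup with generator $Q$. This covers the transition operators of any chain as in (v), since (M) is the semigroup law when $g$ depends only on its last variable.

The orbit $u(t)=R(t)x$ has right derivative $Qu(t)$, because $u(t+h)=R(h)u(t)$. It is left-continuous, because Lemma 1 gives
$$\|u(t)-u(t-h)\|=\|R(t-h)R(h)x-R(t-h)x\|\le\|R(h)x-x\|\to0.$$
So $u$ is both a subsolution and a supersolution. Two applications of Lemma 2 give $u(t)=S(t)x$.

### Step 6: proof of (c)

Let $(\mathcal P,f)$ be any pair as in (iii). The function $u(t)=S_q(t)x$ satisfies $u'=qu+f_q\le Qu$. Lemma 2 gives $S_q(t)x\le S(t)x$, so $S$ is dominating.

Let $T$ be any dominating semigroup, and put $w(t)=T(t)x$. Since $w(t+h)=T(h)w(t)$,
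$$w(t+h)\ge S_q(h)w(t)\qquad(t,h\ge0,\ q\in\mathcal P).\tag{4}$$

**Claim.** *Every function $w:[0,\infty)\to\mathbb R^d$ satisfying (4) is a supersolution.*

Subtract $w(t)$ in (4), divide by $h$ and let $h\downarrow0$. This gives $D_+w(t)\ge qw(t)+f_q$ for each fixed $q$, and hence $D_+w(t)\ge Qw(t)$. The supremum over $q$ is taken after the limit, so no bound on $\mathcal P$ or $f$ is needed.

For the left-limit condition, use (4) with $q=q_0$, for which $S_{q_0}(h)=e^{hq_0}$ is a stochastic matrix. First, $w(s)\ge e^{sq_0}w(0)\ge c:=\min_iw_i(0)$ for all $s$. Then, for $0<h\le t$, dropping nonnegative terms gives
$$w_i(t)-c\ \ge\ \big[e^{hq_0}(w(t-h)-c)\big]_i\ \ge\ (e^{hq_0})_{ii}\,\big(w_i(t-h)-c\big).$$
Since $(e^{hq_0})_{ii}\to1$ as $h\downarrow 0$, we get $\limsup_{s\uparrow t}w_i(s)\le w_i(t)$. This proves the claim.

Lemma 2 now gives $S(t)x\le T(t)x$. So $S$ is the semigroup envelope, and the theorem is proved. ∎

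## 5. Two by-products

These statements from [N1] are not part of the theorem, but they follow from the same proof.

**Nisio's formula.** *Let $(\mathcal P,f)$ be as in (iii), and put $N(h)x=\sup_qS_q(h)x$. For a partition $\pi=\{0=t_0<\dots<t_n=t\}$, put $N_\pi=N(t_1-t_0)\cdots N(t_n-t_{n-1})$. Then $S(t)x=\sup_\pi N_\pi x$.*

*Proof.* Call the supremum $w(t)$, so that $w(0)=x$. Each $N(h)$ is monotone and $N(h)\le S(h)$, so $w(t)\le S(t)x$.

The semigroup law for $S_q$ gives $N(h+k)\le N(h)N(k)$, so refining $\pi$ increases $N_\pi x$. Taking common refinements of nearly optimal partitions for the $d$ coordinates, we find partitions $\pi_m$ of $[0,t]$ with $N_{\pi_m}x\to w(t)$. Letting $m\to\infty$ in
$$S_q(h)N_{\pi_m}x\le N(h)N_{\pi_m}x\le w(t+h)$$
yields (4). The claim in Step 6 and Lemma 2 give $w(t)\ge S(t)x$. ∎

**The sublinear case.** *The equivalence also holds with "sublinear" in place of "convex", and with $f=0$ and $\mathcal P$ compact in (iii).*

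*Proof.* A finite infimum or supremum of a positively homogeneous function is $0$. Hence $f_q=0$ in Step 1 and $\alpha_{\mathbb P}=0$ in Step 3. In Step 1, the inequalities $qx\le Qx$ for $x=\pm e_j$ bound $\mathcal P$, and we may replace $\mathcal P$ by its closure. In Step 2, uniqueness transfers positive homogeneity from $Q$ to $S(t)$. In Step 4, it passes from $R(h)$ to the limit $Q$. ∎
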